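\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FC}{\mathcal{FC}_{b}^{1}}
\newcommand{\FCT}{\mathcal{FC}_{b,T}^{1}}
\begin{document}

\title{A duality proof of existence in LlogL for the continuity equation
of the 2D Euler equations under the enstrophy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Da Prato, F. Flandoli and M. R\"{o}ckner showed in \cite{DFR} that the
continuity equation of the 2D Euler equations can be solved for every initial
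density of class LlogL with respect to the enstrophy measure. We give a short
proof which does not approximate the dynamics. The Hahn--Banach theorem gives
solutions with values in $[0,1]$, and a series of these solves the general
problem.
\end{abstract}

\section{Introduction}

The vorticity $\omega$ of an ideal fluid on $\T=\R^{2}/\mathbb{Z}^{2}$ obeys
the Euler equations
\begin{equation}
\partial_{t}\omega=b(\omega),\qquad b(\omega)=-u(\omega)\cdot\nabla\omega,
\qquad u(\omega)=K\ast\omega. \label{Euler}
\end{equation}
The Biot--Savart kernel $K$ is odd, divergence free, smooth away from the
origin, and $|K(x)|\leq C/|x|$ near it. Fix $T,\delta>0$ and put
$B=H^{-1-\delta}(\T)$. Both dual pairings and $L^{2}$ products are written
$\langle\cdot,\cdot\rangle$. The enstrophy measure $\mu$ is the law on $B$ of
white noise: the variables $\langle\omega,\phi\rangle$,
$\phi\in C^{\infty}(\T)$, form a centered Gaussian family whose covariance is
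the $L^{2}$ product. Every $H^{-s}(\T)$ with $s>1$ has full measure. We write
$\E$ for the integral with respect to $\mu$.

The infinitesimal invariance of $\mu$ for (\ref{Euler}) goes back to
\cite{AFH}. Albeverio and Cruzeiro \cite{AC} obtained stationary solutions
with marginal $\mu$ from a Galerkin scheme. Flandoli \cite{F} obtained them
from point vortices, and treated the continuity equation for bounded
continuous initial densities. Da Prato, Flandoli and R\"{o}ckner \cite{DFR}
then reached all densities of finite entropy. Let us state their result.

Denote by $\FC$ the space of functions $F(\omega)=f(X)$, where
\[
X=(\langle\omega,\phi_{1}\rangle,\dots,\langle\omega,\phi_{n}\rangle),\qquad
n\geq1,\quad\phi_{j}\in C^{\infty}(\T),\quad f\in C_{b}^{1}(\R^{n}).
\]
For such $F$ put
\begin{equation}
\langle b,DF\rangle=\sum_{j=1}^{n}\partial_{j}f(X)\,
\langle b(\omega),\phi_{j}\rangle. \label{bDF}
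\end{equation}
The random variables $\langle b(\omega),\phi\rangle$ are those of
\cite{F,DFR}; they are constructed in Section \ref{sec nonlinear}. Let $\FCT$
be the linear span of the products $g(t)F(\omega)$ with $F\in\FC$,
$g\in C^{1}([0,T])$ and $g(T)=0$. On this space set
\[
\cL F=\partial_{t}F+\langle b,DF\rangle.
\]

\begin{definition}
A solution of class LlogL of the continuity equation, with initial density
$\rho_{0}$, is a measurable $\rho:[0,T]\times B\rightarrow[0,\infty)$ such that
\begin{equation}
\sup_{t\in[0,T]}\E[\rho_{t}\log\rho_{t}]<\infty\label{entropy}
\end{equation}
and
\begin{equation}
\int_{0}^{T}\E[\rho_{t}\,\cL F(t)]\,dt=-\E[\rho_{0}F(0)]
\qquad\text{for all }F\in\FCT. \label{weak}
\end{equation}
\end{definition}

\begin{theorem}[\cite{DFR}]
\label{main}Every measurable $\rho_{0}:B\rightarrow[0,\infty)$ with
$\E[\rho_{0}\log\rho_{0}]<\infty$ is the initial density of a solution of
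class LlogL.
\end{theorem}

The proof in \cite{DFR} transports densities along Galerkin flows, identifies
the limit of the Galerkin drifts through the symmetries of the Dirichlet
kernel, and extracts a weak limit. It then approximates $\rho_{0}$ by bounded
continuous functions and extracts a second weak limit, appealing to the
duality of Orlicz spaces. One could instead reweight a stationary solution of
(\ref{Euler}) by $\rho_{0}$. That solution must first be built, however, by
approximation and tightness \cite{AC,F} or by the superposition principle
\cite{AFS}.

The proof below needs none of these steps. A Gaussian integration by parts
gives $\E\langle b,DF\rangle=0$, and the chain rule turns this into
\[
\E[F(0)^{-}]\leq\int_{0}^{T}\E[(\cL F)^{+}]\,dt,
\]
where $r^{\pm}=\max(\pm r,0)$. When $0\leq\rho_{0}\leq1$, this is just what
the Hahn--Banach theorem requires to solve (\ref{weak}) with $0\leq\rho\leq1$.
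A general $\rho_{0}$ is cut into layers of height one, and the solutions for
the layers are added.

Several ingredients are borrowed. Section \ref{sec nonlinear} contains known
facts, with complete proofs. Its viewpoint is closest to that of Grotto and
Peccati \cite{GP}, who study infinitesimal invariance through double
stochastic integrals. The inequality above is a time dependent form of the
$L^{1}$ dissipativity of diffusion operators with an infinitesimally
invariant measure \cite{E,St}. Passing from an estimate on test functions to
existence by duality is classical; for continuity equations see \cite{AT},
where J.-L. Lions' lemma is combined with vanishing viscosity. Evolving the
layers of a function separately and stacking them again is the idea of
Brenier's transport--collapse method \cite{Br}. The point of this note is that
a one-sided estimate in $L^{1}$ gives existence, positivity and an upper bound
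together, and that this suffices for Theorem \ref{main}.

\section{The random variables $\langle b(\omega),\phi\rangle$ and their
properties\label{sec nonlinear}}

Let $L_{\mathrm{sym}}^{2}$ be the space of real symmetric functions in
$L^{2}(\T\times\T)$, with norm $\|\cdot\|$, and let
$H^{2+}=\bigcup_{s>2}H^{s}(\T\times\T)$. For $\phi\in C^{\infty}(\T)$ consider
the kernel of Delort and Schochet \cite{D,Sch},
\[
H_{\phi}(x,y)=\tfrac{1}{2}K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)),
\]
which is bounded and symmetric. The definition adopted in \cite{F,DFR} is
\begin{equation}
\langle b(\omega),\phi\rangle=\lim_{n\rightarrow\infty}
\langle\omega\otimes\omega,H_{\phi}^{n}\rangle\qquad\text{in }L^{2}(\mu),
\label{def b}
\end{equation}
for any symmetric $H_{\phi}^{n}\in H^{2+}$ with
$\|H_{\phi}^{n}-H_{\phi}\|\rightarrow0$ and
$\int H_{\phi}^{n}(x,x)\,dx\rightarrow0$. Cutting $H_{\phi}$ off smoothly near
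the diagonal gives such a sequence. The existence of the limit will follow
from the next lemma, in which $Q$ is the double Wiener--It\^{o} integral (see
\cite{N}).

\begin{lemma}
\label{lemma Q}There is a bounded linear map
$Q:L_{\mathrm{sym}}^{2}\rightarrow L^{2}(\mu)$ such that:

i) $Q(h)=\langle\omega\otimes\omega,h\rangle-\int h(x,x)\,dx$ if $h\in H^{2+}$;

ii) $\E[e^{|Q(h)|}]\leq3$ if $\|h\|\leq1/4$;

iii) for $X=(\langle\omega,\phi_{k}\rangle)_{k\leq n}$ as above and
$g\in C_{b}^{2}(\R^{n})$,
\[
\E[Q(h)g(X)]=\sum_{k,l}\langle h,\phi_{k}\otimes\phi_{l}\rangle\,
\E[\partial_{k}\partial_{l}g(X)].
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}: For a symmetric trigonometric polynomial $h$, define $Q(h)$
by (i). Diagonalizing a finite symmetric matrix, we write
$h=\sum_{i}\lambda_{i}\psi_{i}\otimes\psi_{i}$ with $\psi_{i}$ real, smooth and
orthonormal. Then
\[
Q(h)=\sum_{i}\lambda_{i}(\xi_{i}^{2}-1),\qquad\sum_{i}\lambda_{i}^{2}=\|h\|^{2},
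\]
where the $\xi_{i}=\langle\omega,\psi_{i}\rangle$ are independent standard
Gaussians. Thus $\E[Q(h)^{2}]=2\|h\|^{2}$. For $|\lambda|\leq1/4$ we have
\[
\E[e^{\lambda(\xi_{i}^{2}-1)}]=e^{-\lambda}(1-2\lambda)^{-1/2}
\leq e^{2\lambda^{2}}.
\]
So $\E[e^{\pm Q(h)}]\leq e^{1/8}<3/2$ when $\|h\|\leq1/4$, which gives (ii).

Next fix $i$ and write $X=a\xi_{i}+Y$ with
$a_{k}=\langle\psi_{i},\phi_{k}\rangle$, so that $Y$ is independent of
$\xi_{i}$. The standard Gaussian density $\gamma$ satisfies
$\gamma''(x)=(x^{2}-1)\gamma(x)$. Two integrations by parts in $\xi_{i}$
therefore give
\[
\E[(\xi_{i}^{2}-1)g(X)]=\sum_{k,l}a_{k}a_{l}\,\E[\partial_{k}\partial_{l}g(X)].
\]
Multiplying by $\lambda_{i}$ and summing, we get (iii).

\textbf{Step 2}: Extend $Q$ to $L_{\mathrm{sym}}^{2}$ by continuity, and apply
Step 1 to the cubic partial sums of the Fourier series of $h$. Property (iii)
passes to the limit, and so does (ii), by Fatou's lemma along an a.e.\
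convergent subsequence. If $h\in H^{s}$ with $s>2$, the partial sums converge
in $H^{s}$, hence uniformly. Since
$\|\omega\otimes\omega\|_{H^{-s}}\leq\|\omega\|_{H^{-s/2}}^{2}<\infty$ a.e.,
(i) passes to the limit too.
\end{proof}

By (i), the limit (\ref{def b}) exists and
\[
\langle b(\omega),\phi\rangle=Q(H_{\phi}).
\]
This is linear in $\phi$. Hence, up to null sets, (\ref{bDF}) does not depend
on the representation of $F$, as one sees by expanding the $\phi_{j}$ of two
representations in a common basis. So $\cL$ is a linear map from $\FCT$ to
$L^{1}:=L^{1}([0,T]\times B,dt\otimes\mu)$.

Moreover $|\cL F|\leq C(1+\sum_{j}|Q(H_{\phi_{j}})|)$. From (ii) and Young's
inequality $xy\leq e^{x}+y\log y$, $x,y\geq0$, we deduce that
\begin{equation}
\rho\,\cL F\in L^{1}\qquad\text{whenever }F\in\FCT\text{ and }\rho\geq0
\text{ satisfies (\ref{entropy})}. \label{integrable}
\end{equation}

The structure of the Euler equations enters only in the following lemma.

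\begin{lemma}
\label{lemma invariance}$\E\langle b,DF\rangle=0$ for every $F\in\FC$.
\end{lemma}

\begin{proof}
Let $F=f(X)$. The gradients of the mollifications of $f$ converge to
$\nabla f$ pointwise and boundedly, so we may assume $f\in C_{b}^{3}(\R^{n})$.
Put
\[
c_{jkl}=\int_{\T}\phi_{k}\,u(\phi_{l})\cdot\nabla\phi_{j}\,dx.
\]
Since $K$ is odd,
$\langle H_{\phi_{j}},\phi_{k}\otimes\phi_{l}\rangle=\frac12(c_{jkl}+c_{jlk})$.
Lemma \ref{lemma Q}(iii), with $h=H_{\phi_{j}}$ and $g=\partial_{j}f$, yields
\[
\E\langle b,DF\rangle=\sum_{j,k,l}c_{jkl}\,
\E[\partial_{j}\partial_{k}\partial_{l}f(X)].
\]
The expectation on the right is symmetric in $j,k$, while $c_{jkl}=-c_{kjl}$
because $\operatorname{div}u(\phi_{l})=0$. The sum is therefore zero.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{An inequality for test functions}

\begin{lemma}
\label{lemma inequality}For every $F\in\FCT$,
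\[
\E[F(0)^{-}]\leq\int_{0}^{T}\E[(\cL F)^{+}]\,dt.
\]
\end{lemma}

\begin{proof}
For $\epsilon>0$ let $\beta(r)=\frac12(\sqrt{r^{2}+\epsilon^{2}}-r)$. Then
$\beta(r)\geq r^{-}$, $\beta(0)=\epsilon/2$ and $0\leq-\beta'\leq1$. For each
$t$ the function $\beta(F(t))$ belongs to $\FC$, so
$\E[\beta'(F)\langle b,DF\rangle]=0$ by Lemma \ref{lemma invariance}. Hence
\[
-\frac{d}{dt}\E[\beta(F)]=\E[-\beta'(F)\,\cL F]\leq\E[(\cL F)^{+}].
\]
Integrate over $[0,T]$, use $F(T)=0$, and let $\epsilon\rightarrow0$.
\end{proof}

\subsection{Construction of the solution}

\subsubsection{First case: $0\leq\rho_{0}\leq1$}

We use the Hahn--Banach theorem in its basic form: if $p$ is a sublinear
functional on a real vector space, every linear functional $\ell\leq p$ on a
subspace has a linear extension $\ell\leq p$ to the whole space.

\begin{lemma}
\label{lemma bounded}If $0\leq\rho_{0}\leq1$, there is a measurable
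$\rho:[0,T]\times B\rightarrow[0,1]$ which satisfies (\ref{weak}) and has
$\E[\rho_{t}]=\E[\rho_{0}]$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: The functional $p(G)=\int_{0}^{T}\E[G^{+}]\,dt$ is sublinear
on $L^{1}$. By Lemma \ref{lemma inequality},
\begin{equation}
-\E[\rho_{0}F(0)]\leq\E[F(0)^{-}]\leq p(\cL F),\qquad F\in\FCT.
\label{domination}
\end{equation}
Applied to $\pm F$, this shows that $\E[\rho_{0}F(0)]=0$ if $\cL F=0$. Thus
\[
\ell(\cL F):=-\E[\rho_{0}F(0)]
\]
defines a linear functional $\ell\leq p$ on the range of $\cL$. Extend it to
$L^{1}$, keeping $\ell\leq p$. Then
\[
-\int_{0}^{T}\E[G^{-}]\,dt\leq\ell(G)\leq\int_{0}^{T}\E[G^{+}]\,dt,
\qquad G\in L^{1}.
\]
In particular $\ell$ is continuous, so
$\ell(G)=\int_{0}^{T}\E[\rho_{t}G(t)]\,dt$ for some $\rho\in L^{\infty}$.
Taking indicator functions for $G$, we see that $\rho$ has a Borel version with
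values in $[0,1]$. Taking $G=\cL F$, we get (\ref{weak}).

\textbf{Step 2}: Choose $F(t)=-\int_{t}^{T}v(s)\,ds$ in (\ref{weak}), with
$v\in C([0,T])$ arbitrary. This gives $\E[\rho_{t}]=\E[\rho_{0}]$ for a.e.\
$t$. At the exceptional times, and at $t=0$, redefine $\rho_{t}$ to be the
initial density. This does not affect (\ref{weak}).
\end{proof}

\subsubsection{General case: $\rho_{0}$ of finite entropy}

Let $\rho_{0}$ be as in Theorem \ref{main}. It is integrable, since
$r\leq1+r\log r$. Write
\[
\rho_{0}=\sum_{k\geq1}\sigma_{0}^{k},\qquad
\sigma_{0}^{k}=\min(\rho_{0},k)-\min(\rho_{0},k-1)\in[0,1].
\]
Let $\sigma^{k}$ be the solution given by Lemma \ref{lemma bounded} for the
initial density $\sigma_{0}^{k}$, and define
\[
\rho_{t}=\sum_{k\geq1}\sigma_{t}^{k}.
\]
For every $t$ we have $\E[\rho_{t}]=\E[\rho_{0}]$, so the series converges
$\mu$-a.e. Where it diverges we set $\rho_{t}=0$.

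The partial sums $s_{k}=\sigma_{t}^{1}+\dots+\sigma_{t}^{k}$, with $s_{0}=0$,
satisfy $s_{k}\leq k$. Consequently
\[
\rho_{t}\log\rho_{t}=\sum_{k\geq1}\int_{s_{k-1}}^{s_{k}}(1+\log r)\,dr
\leq\sum_{k\geq1}(1+\log k)\,\sigma_{t}^{k}\qquad\mu\text{-a.e.}
\]
Each layer keeps its mass, and $\sigma_{0}^{k}$ vanishes unless
$k<1+\rho_{0}$. Hence, for every $t$,
\[
\E[\rho_{t}\log\rho_{t}]\leq\sum_{k\geq1}(1+\log k)\,\E[\sigma_{0}^{k}]
\leq\E[\rho_{0}(1+\log(1+\rho_{0}))].
\]
The right side is finite because $r\log(1+r)\leq1+r\log r$. This proves
(\ref{entropy}).

Finally, $\sigma^{1}+\dots+\sigma^{k}$ satisfies (\ref{weak}) with initial
density $\min(\rho_{0},k)$, and increases a.e.\ to $\rho$. By
(\ref{integrable}) and dominated convergence, $\rho$ satisfies (\ref{weak})
with initial density $\rho_{0}$. Theorem \ref{main} is proved.
\ \rule{0.5em}{0.5em}

\begin{remark}
\normalfont Although the theorem does not ask for it, one can also achieve
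$\E[\rho_{t}\log\rho_{t}]\leq\E[\rho_{0}\log\rho_{0}]$, by indexing the layers
with a real number $r>0$. Take as test functions the finite sums
$\sum_{i}1_{I_{i}}(r)F_{i}(t,\omega)$, with $I_{i}$ bounded intervals and
$F_{i}\in\FCT$. Write (\ref{domination}) for the density $1_{\{\rho_{0}>r\}}$
and integrate in $r$. The proof of Lemma \ref{lemma bounded}, carried out in
$L^{1}(dr\otimes dt\otimes\mu)$, gives a jointly measurable
$\sigma_{t}^{r}(\omega)\in[0,1]$ such that
$\E[\sigma_{t}^{r}]=\mu(\rho_{0}>r)$ and $\int_{0}^{R}\sigma^{r}dr$ satisfies
(\ref{weak}) with initial density $\min(\rho_{0},R)$. Put
$\rho_{t}=\int_{0}^{\infty}\sigma_{t}^{r}\,dr$. From
$\int_{0}^{R}\sigma_{t}^{r}\,dr\leq R$ we get, as above,
$\rho_{t}\log\rho_{t}\leq\int_{0}^{\infty}(1+\log r)\sigma_{t}^{r}\,dr$, and the
right side has expectation $\E[\rho_{0}\log\rho_{0}]$. Dominated convergence
as $R\rightarrow\infty$ gives (\ref{weak}).
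\end{remark}

\end{document}
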